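# Sharp worst-case guarantees for the smallest-variance-first rule in appointment sequencing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest-variance-first (SVF) rule books patients in order of increasing variance of their service times. For mean-based schedules and service times ordered in the dilation order, de Kemp, Mandjes and Olver showed that its worst-case approximation ratio lies between 1.52 and 4. We show that the answer is exactly 2. For symmetric service times we lower their bound from 2 to 8/5. We then turn to optimally-spaced schedules, for which they asked whether a constant-factor guarantee holds under the dilation order. For SVF it does not: for each fixed weighting of idle and waiting time, the worst-case ratio with $n$ patients is $\Theta(\sqrt{\log n})$. For location-scale families, in contrast, the ratio is bounded by an absolute constant, and it tends to 1 when no single standard deviation dominates.

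## 1. Introduction

A clinic planning a session must choose the order of its patients (*sequencing*) and the time reserved for each of them (*scheduling*). The usual objective is a weighted sum of the doctor's expected idle time and the patients' expected waiting times. For a fixed order, scheduling is a convex problem. Sequencing is much less well understood, and the standard heuristic for it is the SVF rule.

De Kemp, Mandjes and Olver [3] began the study of the *approximation ratio* of this rule, that is, its cost divided by the cost of the best sequence. Without assumptions the ratio is unbounded, so most of their results assume that the service times are comparable in the dilation order. Their paper ends with three problems:

- to narrow the gap between their lower and upper bounds for mean-based schedules;
- to find, for optimally-spaced schedules, a constant-factor guarantee that is independent of the distributions and the cost weights;
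- to find conditions under which SVF is asymptotically optimal for such schedules.

This paper addresses all three.

### 1.1. Main contributions

Section 3 concerns mean-based schedules, in which each slot is as long as the patient's mean service time. We prove that the worst-case ratio under the dilation order is exactly 2. The upper bound comes from combining the reduction of [3] with a maximal inequality of Choi and Klass [2]. The matching lower bound is a new construction. It gives $2-1/(n-1)$ with $n$ patients, so four patients already beat the value 1.52 that [3] obtained with 50,000. For symmetric service times we prove the bound 8/5. This is also smaller than the bound $4(\sqrt2-1)\approx1.657$ proved in [3] for normal distributions.

Section 4 concerns optimally-spaced schedules. Under the dilation order, we determine the growth rate of the worst-case ratio. For location-scale families we prove an absolute bound and asymptotic optimality. Table 1 summarizes the results.

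| Schedule | Service times | Bounds in [3] | This paper |
|---|---|---|---|
| mean-based | dilation order | worst case in $[1.52,4]$ | worst case $=2$ |
| mean-based | dilation order, symmetric | $\le2$ | $\le8/5$ |
| optimally-spaced | dilation order | no upper bound | worst case $\Theta(\sqrt{\log n})$ for fixed weights |
| optimally-spaced | location-scale | depends on family and weights | $\le25$, and asymptotically 1 |

**Table 1.** Approximation ratio of SVF.

### 1.2. Further related work

For two patients, SVF is optimal under suitable ordering assumptions [4, 10]. Kong et al. [8] showed that it is not optimal in general, and Jafarnia-Jahromi and Jain [5] showed that no index rule is. Optimal schedules for a fixed sequence are studied in [1]. Zhou et al. [11] prove that a constant slot length is asymptotically optimal for identically distributed patients, a setting with no sequencing decision. Guarantees are also known for robust models, see for example [9], but these have a different objective.

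Klass [7] bounded the expected maximum of a mean-zero i.i.d. random walk in terms of its endpoint. Choi and Klass [2] treated steps that are not identically distributed. To our knowledge, their inequality has not been applied to sequencing before, and the bounds of [3] are the best ones previously stated for this model.

## 2. Model and preliminaries

There are $n$ patients with independent service times $B_1,\dots,B_n$, with means $\mu_i$ and finite standard deviations $\sigma_1\le\dots\le\sigma_n$. We write $X_i=B_i-\mu_i$ and $m=n-1$. A sequence is a permutation $\tau$, where $\tau(k)$ is the patient in slot $k$. The SVF sequence is the identity $\mathrm{id}$.

### 2.1. Performance metrics

Slot $k$ has length $\mu_{\tau(k)}+y_k$, and we call $y_k$ its *slack*. Put $Z_k=X_{\tau(k)}$. Let $V_k$ be the waiting time of the patient in slot $k+1$, and let $I_k$ be the idle time just before that patient arrives. Then $V_0=0$ and

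$$V_k=(V_{k-1}+Z_k-y_k)^+,\qquad I_k=(V_{k-1}+Z_k-y_k)^-. \tag{1}$$

For a weight $\omega\in(0,1)$, the cost is

$$C(\tau,y)=\sum_{k=1}^m\big(\omega\,\mathbb E I_k+(1-\omega)\,\mathbb E V_k\big)=\omega\Big(\sum_{k=1}^m y_k+\mathbb E V_m\Big)+(1-\omega)\sum_{k=1}^m\mathbb E V_k. \tag{2}$$

The second expression follows by summing $V_k-I_k=V_{k-1}+Z_k-y_k$ over $k$. The approximation ratios for mean-based and optimally-spaced schedules are

$$\varrho_\omega=\frac{C(\mathrm{id},0)}{\min_\tau C(\tau,0)},\qquad r^*_\omega=\frac{\inf_y C(\mathrm{id},y)}{\min_\tau\inf_y C(\tau,y)}.$$

We allow all $y\in\mathbb R^m$. For nonnegative service times, requiring nonnegative slot lengths gives the same infima. Indeed, replacing each arrival time by the largest arrival time so far changes no service start and increases no waiting time.

### 2.2. Preliminaries

Define $M(z_1,\dots,z_k)=\max_{0\le j\le k}(z_1+\dots+z_j)$. This function is convex, positively homogeneous, and nondecreasing in each argument. Iterating (1) gives

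$$V_k=M(Z_k-y_k,\dots,Z_1-y_1). \tag{3}$$

We write $X\le_{\rm cx}X'$ if $\mathbb E\phi(X)\le\mathbb E\phi(X')$ for all convex $\phi$.

**Assumption 2.1 (dilation ordering).** $X_1\le_{\rm cx}X_2\le_{\rm cx}\dots\le_{\rm cx}X_n$.

The following observation is used throughout [3]. It follows from (2), (3) and the convexity of $M$.

**Lemma 2.2.** *Keep the slacks fixed, and replace one step $Z_i$ by a variable that is smaller in the convex order and independent of the other steps. Then no $\mathbb E V_k$ increases, and neither does the cost.*

The patient in slot $n$ does not affect the cost. Under Assumption 2.1 we may therefore restrict the minimum over $\tau$ to sequences with $\tau(n)=n$.

We also need Kingman's bound [6]. If $Y_1,Y_2,\dots$ are i.i.d. with negative mean, then for every $k$,

$$\mathbb E M(Y_1,\dots,Y_k)\le\frac{\operatorname{Var}Y_1}{2|\mathbb E Y_1|}. \tag{4}$$

## 3. Bounds under mean-based schedules

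In this section $y=0$. We begin with the example that provides the lower bound. As in Example 3.1 of [3], the large patients are occasionally much shorter than expected. The new feature is that the small patients are skewed in the opposite direction.

**Example 3.1.** Let $n\ge3$ and $N=n-2$. Let $J_1,\dots,J_n,J'_{n-1},J'_n$ be independent Bernoulli variables with mean $\varepsilon$, and set

$$B_i=\frac{J_i}{\varepsilon}\quad(i\le N),\qquad B_i=\frac{J_i}{\varepsilon}+\frac{(N+1)(1-J_i')}{\varepsilon}\quad(i=n-1,n).$$

In distribution, $X_{n-1}$ and $X_n$ equal $X_1$ plus an independent mean-zero variable. So Assumption 2.1 holds by Jensen's inequality.

We compare SVF with $\tau=(n-1,1,2,\dots,N,n)$ as $\varepsilon\to0$. Only the indicators $J_1,\dots,J_{N+1},J'_{n-1}$ matter, and there are four cases.

- All of them are zero, which has probability tending to 1. The small steps equal $-1$ and the large step equals $N$. So $V_m=N$ under SVF and $V_m=0$ under $\tau$.
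- Exactly one $J_i$ equals 1, and $J'_{n-1}=0$. This has probability $(N+1)\varepsilon+O(\varepsilon^2)$, and $V_m=1/\varepsilon+O(1)$ under both sequences.
- Only $J'_{n-1}$ equals 1. Then $V_m=0$ under both sequences, for small $\varepsilon$.
- At least two indicators equal 1. This has probability $O(\varepsilon^2)$, and $V_m=O(1/\varepsilon)$.

Hence $\mathbb E V_m$ tends to $2N+1$ under SVF and to $N+1$ under $\tau$. By (2), the cost tends to $\mathbb E V_m$ as $\omega\to1$. So $\varrho_\omega$ can be made larger than any number below $(2N+1)/(N+1)=2-1/(n-1)$.

### 3.1. General results

We prove the following two theorems.

**Theorem 3.2.** *Under Assumption 2.1, $\varrho_\omega\le2$. For each $n\ge3$, the supremum of $\varrho_\omega$ over all weights and all such instances with $n$ patients is at least $2-1/(n-1)$. In particular, the constant 2 is best possible.*

**Theorem 3.3.** *If Assumption 2.1 holds and every $X_i$ is symmetric, then $\varrho_\omega\le8/5$.*

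The first step is the reduction in Lemma 3.5 of [3].

**Lemma 3.4.** *Let Assumption 2.1 hold. Suppose that $\mathbb E M(X_k,\dots,X_1)\le\rho\,\mathbb E M(X_{\pi(k)},\dots,X_{\pi(1)})$ for all $k\le m$ and all permutations $\pi$ of $\{1,\dots,k\}$. Then $\varrho_\omega\le\rho$.*

*Proof.* Fix $\tau$ and $k$. In the first $k$ slots, replace each patient of index greater than $k$ by an unused patient of index at most $k$. By Lemma 2.2 this does not increase $\mathbb E V_k$. So the value of $\mathbb E V_k$ under SVF is at most $\rho$ times its value under $\tau$. By (2), the cost is a nonnegative combination of these expectations. ∎

The next inequality is due to Choi and Klass [2]. We include a short proof for completeness.

**Lemma 3.5.** *Let $Y_1,\dots,Y_k$ be independent with mean zero. Let $S$ be their sum and $M=M(Y_1,\dots,Y_k)$. Then $\mathbb E\max\{M,a\}\le\mathbb E|S-a|$ for every real $a$. In particular, $\mathbb E M\le\mathbb E|S|=2\,\mathbb E S^+$.*

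*Proof.* We use induction on $k$, the case $k=0$ being trivial. Let $M'=M(Y_2,\dots,Y_k)$. For $a\ge0$ we have $\max\{M,a\}=Y_1+\max\{M',a-Y_1\}$. Conditioning on $Y_1$ and applying the induction hypothesis proves the claim in this case.

For $a<0$, note that $M-S=M(-Y_k,\dots,-Y_1)$. Applying the case just proved to this walk gives

$$\mathbb E\max\{M,a\}=\mathbb E(M-S)\le\mathbb E\max\{M-S,-a\}\le\mathbb E|S-a|.\qquad∎$$

*Proof of Theorem 3.2.* Let $S=X_1+\dots+X_k$. For every order of these $k$ steps, $M\ge S^+$, and $\mathbb E M\le2\,\mathbb E S^+$ by Lemma 3.5. So Lemma 3.4 applies with $\rho=2$. The lower bound is Example 3.1. ∎

### 3.2. Symmetric service times

To go below 2, we need a better lower bound than $M\ge S^+$ that is still independent of the order. The following lemma is a form of the reflection principle that accounts for the overshoot.

**Lemma 3.6.** *Let $Y_1,\dots,Y_k$ be independent and symmetric with $|Y_i|\le c$. Define $S$ and $M$ as in Lemma 3.5, and let $\varphi(b)=\mathbb E(S+b)^+$. Then*

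$$\mathbb E(M+b)^+\ge\varphi(b)+\varphi(b-c)\qquad\text{for all }b\le c.$$

*Proof.* We use induction on $k$. For $k=0$ both sides equal $b^+$. For $b\le0$ we have $(M+b)^+=(M'+b+Y_1)^+$, where $M'=M(Y_2,\dots,Y_k)$. Since $b+Y_1\le c$, the claim follows by conditioning on $Y_1$.

Now let $0\le b\le c$. The case $b=0$ gives $\mathbb E(M+b)^+\ge b+\varphi(0)+\varphi(-c)$. The function $g(b)=\varphi(b)+\varphi(b-c)-b$ is convex. By symmetry $\varphi(c)-c=\varphi(-c)$, so $g(c)=g(0)=\varphi(0)+\varphi(-c)$. Hence $g(b)\le g(0)$, which is the claim. ∎

*Proof of Theorem 3.3.* Fix $k$ and condition on $|X_1|,\dots,|X_k|$. The signs remain independent and uniform. Let $c$ be the largest magnitude, attained by $X_j$. Put

$$S=X_1+\dots+X_k,\qquad S'=S-X_j,\qquad s=\mathbb E S^+,\qquad t=\mathbb E|S'|.$$

These quantities do not depend on the order of the steps.

Take any order. Since $X_j=c$ with probability at least $1/2$, Lemma 3.6 with $b=0$ gives

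$$\mathbb E M\ge s+\mathbb E(S-c)^+\ge s+\tfrac12\mathbb E(S')^+=s+t/4.$$

For an upper bound, note that deleting the step $X_j$ lowers $M$ by at most $X_j^+$, and that $\mathbb E X_j^+\le s$ by Jensen's inequality. Lemma 3.5 applied to the remaining steps gives $\mathbb E M\le s+t$. Applied to all the steps, it gives $\mathbb E M\le2s$. Therefore

$$\mathbb E M\le\tfrac25(s+t)+\tfrac35\cdot2s=\tfrac85\,(s+t/4).$$

So the expected maxima of any two orders differ by a factor of at most $8/5$. Averaging over the magnitudes and applying Lemma 3.4 completes the proof. ∎

## 4. Bounds for optimally-spaced schedules

We now give each sequence its best slacks. Write $\kappa=\min\{\omega,1-\omega\}$.

**Theorem 4.1.** *Let $\bar r_\omega(n)$ be the supremum of $r^*_\omega$ over all instances with $n$ patients that satisfy Assumption 2.1. Then*

$$\frac{\kappa}{24}\Big\lfloor\tfrac12\sqrt{\log_2n}\Big\rfloor\le\bar r_\omega(n)\le\frac{1-\kappa}{\kappa}\Big(20\sqrt{\log_2n}+36\Big).$$

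*The lower bound holds even for symmetric service times with values in $\{0,1,2\}$.*

Both bounds rest on one lemma. Let $H(\tau,y)=\sum_{k=1}^m(\mathbb E I_k+\mathbb E V_k)$ be the unweighted cost, so that $\kappa H\le C\le(1-\kappa)H$. Let $u_i(t)=\mathbb E(X_i-t)^+$ and $e_i=u_i(0)$. Each $u_i$ is convex and nonincreasing. Under Assumption 2.1, $u_1\le\dots\le u_n$.

**Lemma 4.2.** *Fix $\tau$ and $y$. Put $H=H(\tau,y)$ and $z_k=y_k^++e_{\tau(k)}$. Then*

$$\sum_{k=1}^m e_{\tau(k)}\le H,\qquad\sum_{k=1}^m z_k\le2H,\qquad\sum_{1\le i\le k\le m}u_{\tau(i)}(z_i+\dots+z_k)\le H.$$

*Proof.* A mean-zero variable $Z$ satisfies $\mathbb E|Z-a|\ge\mathbb E Z^+=\mathbb E Z^-$ for every real $a$. Since $I_k+V_k=|Z_k-(y_k-V_{k-1})|$, conditioning on $V_{k-1}$ gives the first inequality.

Next, $y_k=\mathbb E I_k-\mathbb E V_k+\mathbb E V_{k-1}$. So $y_k^+\le\mathbb E I_k+\mathbb E V_{k-1}$, and the second inequality follows.

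For nonnegative $a_i$ and $d$ we have $(\sum_ia_i-d)^+\ge\sum_i(a_i-d)^+$. Using this in (1) with $d=y_k^++Z_k^-$, induction on $k$ gives

$$V_k\ge\sum_{i=1}^k\Big(Z_i-\sum_{j=i}^ky_j^+-\sum_{j=i+1}^kZ_j^-\Big)^+.$$

By Jensen's inequality conditionally on $Z_i$, the $i$th term has expectation at least $u_{\tau(i)}(z_i+\dots+z_k)$. Summing over $k$ gives the third inequality. ∎

### 4.1. Instances on which SVF loses an unbounded factor

Section 5.4 of [3] shows, without the dilation order, that mixing two types of patient can save a constant factor. We mix many types, each with its own time scale, so that they share the same slack. SVF separates the types and must pay for each one.

*Proof of the lower bound in Theorem 4.1.* Let $K=\lfloor\frac12\sqrt{\log_2n}\rfloor$, which we may assume is at least 1. For each $r=K^2+1,\dots,2K^2$, class $r$ consists of $h_r=K2^r$ patients. Their service times equal 0 and 2 with probability $p_r=1/h_r^2$ each, and equal 1 otherwise.

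We add one more patient of the largest variance, who comes last in both sequences below. So far there are at most $K2^{2K^2+1}\le2^{4K^2}\le n$ patients. The remaining patients have service time exactly 1 and come first in both sequences. Assumption 2.1 holds, since these distributions increase in the convex order with $p_r$.

*The SVF sequence.* Take any slacks, and define $z$ and $H$ as in Lemma 4.2. Class $r$ occupies $h_r$ consecutive slots, and its patients have $u(t)=p_r(1-t)^+$ for $t\ge0$. If the $z_k$ of these slots sum to less than $1/2$, then the pairs $i\le k$ within these slots contribute at least $(p_r/2)(h_r^2/2)=1/4$ to the third sum in Lemma 4.2.

So each of the $K^2$ classes contributes at least $1/4$ to

$$\tfrac12\sum_kz_k+\sum_{i\le k}u_i(z_i+\dots+z_k),$$

which is at most $2H$. Hence $H\ge K^2/8$, and the cost is at least $\kappa K^2/8$.

*A mixed sequence.* Serve the classes in $K$ rounds. Each round contains $2^r$ patients of every class $r$, in order of decreasing $r$. The last slot of each round has slack 1, and all other slacks are zero.

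Call a patient *long* if the service time is 2. Let $N_a$ be the number of long patients in round $a$, and let $Q=\sum_a(N_a-1)^+$. By (1), $V_k$ is at most $Q$ plus the number of long patients so far in the current round. At the end of a round, $V_k\le Q$.

We have $\mathbb E N_a=\sum_r2^rp_r\le2^{-K^2}/K^2$. Since $\mathbb E(N_a-1)^+\le\mathbb E\binom{N_a}2\le(\mathbb E N_a)^2/2$, it follows that

$$\mathbb E Q\le\frac{4^{-K^2}}{2K^3}.$$

A long patient of class $r$ is counted in at most $2^{r+1}$ slots of its round, and the rounds contain at most $2K4^{K^2}$ slots in total. Therefore

$$\sum_k\mathbb E V_k\le K\sum_r2^rp_r2^{r+1}+2K4^{K^2}\,\mathbb E Q\le2K+1.$$

The expected total idle time is $\sum_ky_k+\mathbb E V_m\le K+1$. So this sequence costs at most $3K$, and $r^*_\omega\ge\kappa K/24$. ∎

The matching upper bound is proved in Appendix A.1. The idea is to split the SVF sequence into about $\log_2n$ groups whose sizes double from the end of the session. Each group receives slack of order $H/\theta$, where $H$ is the optimal unweighted cost. Lemma 4.2 and Kingman's bound then limit the total waiting time to order $(\theta+1)H$. The two costs balance when $\theta$ is of order $\sqrt{\log n}$.

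### 4.2. Location-scale families

**Assumption 4.3.** There is a variable $B$ with mean zero and variance one such that $X_i$ is distributed as $\sigma_iB$ for every $i$.

This implies Assumption 2.1, because $t\mapsto\mathbb E\phi(tB)$ is convex and minimal at zero for every convex $\phi$.

**Theorem 4.4.** *Let Assumption 4.3 hold.*

*(a) For all $B$, $\omega$ and $n$, we have $r^*_\omega\le25$.*

*(b) Fix $B$ and $\omega$. Then $r^*_\omega\to1$ along any sequence of instances with $\sigma_m/(\sigma_1+\dots+\sigma_m)\to0$.*

Theorem 5.3 of [3] gives constants between 2 and 3 for common families at $\omega=1/2$, using an explicit schedule. Those constants are better than 25. However, they are unbounded over $B$ and $\omega$, and they do not improve as $n$ grows.

The proof is in Appendix A.2. It treats the optimal cost as a convex function of the vector of standard deviations. Averaging this function over sliding windows compares any sequence with a session of identical patients.

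## 5. Discussion and directions for further research

Under the dilation order, the guarantee for SVF depends on how the slots are chosen. The worst-case ratio is 2 for mean-based schedules, but it grows like $\sqrt{\log n}$ for optimally-spaced ones. Any constant-factor rule for the combined problem must therefore depart from SVF on some instances.

Several finer questions remain. Example 3.1 takes $\omega\to1$, as the example in [3] takes $\omega=1$, and we have not determined the worst case of $\varrho_\omega$ for a fixed $\omega<1$. For fixed $n$, Theorem 3.2 leaves a gap of $1/(n-1)$. We also do not know the best dependence on $\omega$ in Theorem 4.1, and we do not expect the constants $8/5$ and 25 to be sharp.

## Appendix A. Proofs corresponding to Section 4

### A.1. The upper bound in Theorem 4.1

Fix $y$ and a sequence $\tau$ with $\tau(n)=n$, and define $z$ and $H$ as in Lemma 4.2. We construct slacks $y'$ with

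$$H(\mathrm{id},y')\le\big(20\sqrt{\log_2n}+36\big)H.$$

This suffices, since $\kappa H\le C\le(1-\kappa)H$ for every sequence and schedule. If $H=0$, then $X_1=\dots=X_m=0$ and there is nothing to prove. So assume $H>0$.

**Groups.** Let $R=\lfloor\log_2m\rfloor$. For $0\le r\le R$, let

$$G_r=\{m+1-j:\ 2^r\le j<2^{r+1},\ j\le m\}.$$

Let $V^{(r)}_k$ be the solution of (1) with increments $X_k-y'_k$ for $k\in G_r$, and increments zero otherwise. By (3) and the subadditivity of $M$, the SVF waiting times satisfy $V_k\le\sum_rV_k^{(r)}$. Hence $H(\mathrm{id},y')\le\sum_rH_r$, where

$$H_r=\sum_{k\in G_r}y'_k+\mathbb E V^{(r)}_m+\sum_{k=1}^m\mathbb E V^{(r)}_k.$$

We give $G_0=\{m\}$ zero slack, so that $H_0=2e_m\le2H$. If $R=0$, we are done.

Now fix $r\ge1$, and let $h=2^{r-1}=|G_{r-1}|$. Let $\xi$ be distributed as the convex-order smallest $X_i$ with $i\in G_{r-1}$. Put $u(t)=\mathbb E(\xi-t)^+$ and $e=u(0)$. Then $\xi$ dominates every step in $G_r$ and is dominated by every step in $G_{r-1}$. Define

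$$E_r=\sum_{i\in G_{r-1}}e_i\ge he,\qquad w_r=\sum_{i:\,\tau(i)\in G_{r-1}}\ \sum_{k=i}^m u_{\tau(i)}(z_i+\dots+z_k).$$

By Lemma 4.2, $\sum_rE_r\le H$ and $\sum_rw_r\le H$.

**A bound on the tail of $\xi$.** Put $d=4H/h$, $q=\lceil h/2\rceil$ and $U=\sum_{s=1}^qu(sd)$. We claim that

$$hU\le2w_r. \tag{5}$$

Let $k_1<\dots<k_h$ be the slots that $\tau$ assigns to $G_{r-1}$. For $s\le q$, consider the intervals $[k_a,k_{a+s-1}]$ with $1\le a\le h-s+1$. There are at least $h/2$ of them, and every slot lies in at most $s$ of them. So the average of $\sum_jz_j$ over these intervals is at most $s\cdot2H/(h/2)=sd$.

Since $u$ is convex and nonincreasing, the terms $(i,k)=(k_a,k_{a+s-1})$ of $w_r$ sum to at least $(h/2)u(sd)$. These terms are distinct for different $s$. Summing over $s$ proves (5).

**The cost of group $r$.** Let $\theta>0$, and give each slot in $G_r$ the slack $e+d/\theta$. Put $T=qd$ and $A=\min\{\xi^+,T\}$. Then $\xi\le A+(\xi-T)^+$ and $\mathbb E A\le e$. Moreover,

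$$\mathbb E A^2=2\int_0^Tt\,\mathbb P(\xi>t)\,dt\le2\int_0^Tu(t)\,dt\le2d(e+U).$$

By Lemma 2.2, we may replace the at most $2h$ steps of $G_r$ by independent copies of $\xi$. Apply (4) to the truncated parts $A$, and bound the remainders $(\xi-T)^+$ by their sum. For every $k$, this gives

$$\mathbb E V^{(r)}_k\le\frac{\mathbb E A^2}{2d/\theta}+2h\,u(T)\le\theta(e+U)+4U,$$

where we used $2h\le4q$ and $q\,u(T)\le U$. At most $4h-1$ of the variables $V_k^{(r)}$ can be nonzero. Together with (5), this yields

$$H_r\le2h\Big(e+\frac d\theta\Big)+4h\big(\theta e+(\theta+4)U\big)\le\frac{8H}\theta+(4\theta+2)E_r+8(\theta+4)w_r.$$

Summing over $r$ and adding $H_0$ gives $H(\mathrm{id},y')\le(8R/\theta+12\theta+36)H$. For $\theta=\sqrt{2R/3}$, this is at most $(20\sqrt R+36)H$. ∎

### A.2. Proof of Theorem 4.4

For a nonnegative vector $a=(a_1,\dots,a_\ell)$, let $\Psi(a)$ be the infimum over $y$ of the cost (2) with $\ell$ steps $a_1\xi_1,\dots,a_\ell\xi_\ell$. Here the $\xi_i$ are independent copies of $B$. We write $a\oplus b$ for concatenation, and $0^h$ and $1^h$ for constant vectors of length $h$. Let $F(h)=\Psi(1^h)$.

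**Lemma A.1.**

*(i) $\Psi$ is nonnegative, positively homogeneous, subadditive, and nondecreasing in each coordinate.*

*(ii) $\Psi(a\oplus b)\ge\Psi(a)+\Psi(b)$, and $\Psi(0^h\oplus a)=\Psi(a)$.*

*(iii) $F(qh)\le q^2F(h)$ for all positive integers $q$ and $h$.*

*(iv) $\Psi(a\oplus0^{h-1})\ge\dfrac{F(h)}h\sum_ia_i$.*

*Proof.* (i) By (2) and (3), the cost is nonnegative, and it is positively homogeneous and subadditive jointly in $(a,y)$. These properties pass to the infimum over $y$. Monotonicity follows from Lemma 2.2.

(ii) Use the first expression in (2), and let $a$ have length $\ell$. The first $\ell$ terms sum to at least $\Psi(a)$. Conditionally on $V_\ell=v$, the remaining terms are the cost of a schedule for $b$ whose first slack is reduced by $v$. So they sum to at least $\Psi(b)$. Leading zero steps with zero slack cost nothing, which gives the equality.

(iii) Write $1^{qh}$ as the sum of the indicator vectors of the $q$ residue classes modulo $q$. For each of these vectors, use a schedule for $1^h$ on the nonzero steps and zero slack elsewhere. The total idle time is unchanged, and each waiting time is repeated at most $q$ times. So each vector has $\Psi\le qF(h)$, and (i) applies.

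(iv) Consider all windows of $h$ consecutive entries of $0^{h-1}\oplus a\oplus0^{h-1}$. As vectors in $\mathbb R^h$, they sum to $(\sum_ia_i)1^h$. By (i), their $\Psi$-values sum to at least $F(h)\sum_ia_i$. Now group the windows by starting position modulo $h$. The windows in one group are disjoint, so by (ii) their $\Psi$-values sum to at most $\Psi(a\oplus0^{h-1})$. There are $h$ groups, and the claim follows. ∎

Let $\sigma=(\sigma_1,\dots,\sigma_m)$, and let $a$ be any rearrangement of $\sigma$. Since we may assume $\tau(n)=n$, it suffices to compare $\Psi(\sigma)$ with $\Psi(a)$.

Put $\Delta_j=\sigma_{m+1-j}-\sigma_{m-j}\ge0$, with $\sigma_0=0$. Then $\sigma=\sum_j\Delta_j(0^{m-j}\oplus1^j)$. By (i) and (ii),

$$\Psi(\sigma)\le\sum_{j=1}^m\Delta_jF(j). \tag{6}$$

**Part (b).** By (ii), $F$ is superadditive. Fekete's lemma then gives $F(h)/h\to\gamma:=\sup_hF(h)/h$. We have $\gamma\ge F(1)\ge\kappa\,\mathbb E B^+>0$. Using slack 1 in every slot, (4) gives $F(h)\le3h/2$, so $\gamma$ is finite.

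Let $\Sigma=\sigma_1+\dots+\sigma_m=\sum_jj\Delta_j$. By (6), $\Psi(\sigma)\le\gamma\Sigma$. For $h\le m$, set the last $h-1$ entries of $a$ to zero and apply (i) and (iv). This gives

$$\Psi(a)\ge\frac{F(h)}h\big(\Sigma-(h-1)\sigma_m\big).$$

If $\sigma_m/\Sigma\to0$, then $m\to\infty$, and so $\limsup r^*_\omega\le\gamma h/F(h)$ for every fixed $h$. Letting $h\to\infty$ proves (b).

**Part (a).** Index the entries of $a$ from the end, writing $b_t=a_{m+1-t}$. Let $D_r=\{t\le m:2^r\le t<2^{r+1}\}$. Put $h(1)=1$, and put $h(t)=2^{r-1}$ for $t\in D_r$ with $r\ge1$. Let $g(t)=F(h(t))/h(t)$. Since $F(2h)\ge2F(h)$, the function $g$ is nondecreasing.

For $r\ge1$, block $D_r$ is immediately followed in the session by $D_{r-1}$, which has $2^{r-1}$ entries. Set the entries in $D_{r-1}$ to zero. By (i), (ii) and (iv), the piece of $a$ indexed by $D_r\cup D_{r-1}$ has $\Psi$-value at least $\sum_{t\in D_r}g(t)b_t$. For $r=0$, the same bound holds for the piece $D_0$ alone.

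The pieces with $r$ even are disjoint, and so are the pieces with $r$ odd. By (ii) and the rearrangement inequality,

$$2\Psi(a)\ge\sum_{t=1}^mg(t)b_t\ge\sum_{t=1}^mg(t)\sigma_{m+1-t}=\sum_{j=1}^m\Delta_j\sum_{t=1}^jg(t). \tag{7}$$

Let $t\le j$ and $h=h(t)$, so that $t/4\le h\le j$. Since $F$ is nondecreasing, (iii) gives $F(j)\le\lceil j/h\rceil^2F(h)$. The function $x\mapsto x/(j+x)^2$ is increasing on $[0,j]$. Therefore

$$g(t)\ge\frac{h}{(j+h)^2}F(j)\ge\frac{4t}{(4j+t)^2}F(j)\ge\frac{4t}{25j^2}F(j).$$

Summing over $t\le j$ gives $\sum_{t\le j}g(t)\ge\frac2{25}F(j)$. Combining this with (6) and (7), we obtain $\Psi(\sigma)\le25\,\Psi(a)$. ∎

## References

[1] M. A. Begen and M. Queyranne. Appointment scheduling with discrete random durations. *Math. Oper. Res.* 36 (2011), 240–257.

[2] K. P. Choi and M. J. Klass. Some best possible prophet inequalities for convex functions of sums of independent variates and unordered martingale difference sequences. *Ann. Probab.* 25 (1997), 803–811.

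[3] M. A. de Kemp, M. Mandjes and N. Olver. Performance of the smallest-variance-first rule in appointment sequencing. *Oper. Res.* 69 (2021), 1909–1935. Numbering follows arXiv:1812.01467.

[4] D. Gupta. Surgical suites' operations management. *Prod. Oper. Manag.* 16 (2007), 689–700.

[5] M. Jafarnia-Jahromi and R. Jain. Non-indexability of the stochastic appointment scheduling problem. arXiv:1708.06398.

[6] J. F. C. Kingman. Some inequalities for the queue GI/G/1. *Biometrika* 49 (1962), 315–324.

[7] M. J. Klass. Maximizing $E\max_{1\le k\le n}S_k^+/ES_n^+$: a prophet inequality for sums of i.i.d. mean zero variates. *Ann. Probab.* 17 (1989), 1243–1247.

[8] Q. Kong, C.-Y. Lee, C.-P. Teo and Z. Zheng. Appointment sequencing: why the smallest-variance-first rule may not be optimal. *European J. Oper. Res.* 255 (2016), 809–821.

[9] A. S. Schulz and R. Udwani. Robust appointment scheduling with heterogeneous costs. arXiv:2611.01478.

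[10] E. N. Weiss. Models for determining estimated start times and case orderings in hospital operating rooms. *IIE Trans.* 22 (1990), 143–150.

[11] S. Zhou, Y. Ding, W. T. Huh and G. Wan. Constant job-allowance policies for appointment scheduling: performance bounds and numerical analysis. *Prod. Oper. Manag.* 30 (2021), 2211–2231.
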